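\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Cancellation at infinity in the Cuntz semigroup]{Cancellation at infinity in the Cuntz semigroup and applications to infinite C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We construct a simple, unital AH-algebra with a unique trace whose Cuntz semigroup fails cancellation of small elements at infinity. Its stabilization contains a properly infinite positive element whose hereditary subalgebra does not have a properly infinite multiplier algebra. This answers questions of Bosa and Petzka and of Kirchberg and R\o rdam. We prove a substitute for cancellation that is valid for every C*-algebra, and deduce that two semigroups proposed by Bosa and Petzka do not come from C*-algebras. Finally, we construct a simple, unital, finite C*-algebra $B$ such that $M_2(B)$ is properly infinite, although no nonzero hereditary subalgebra of $B$ has a stable matrix algebra.
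\end{abstract}

\maketitle

\section*{Introduction}

R\o rdam showed in \cite{R03} that a simple C*-algebra can be neither stably finite nor purely infinite. One would like to know how this happens, and how little regularity prevents it. The corona factorization property (CFP) suffices in real rank zero, by a theorem of Zhang (see \cite{OPR1}), and the stronger $\omega$-comparison property suffices in general \cite{BP}.

Bosa and Petzka \cite{BP} approached the problem through the largest element $\infty$ of the Cuntz semigroup. Property (QQ) says that $mx=\infty$ implies $x=\infty$, and it forces the dichotomy. They proved that, for simple C*-algebras, (QQ) is the conjunction of the CFP and \emph{cancellation of small elements at infinity}: if $x+y=\infty$ with $x\ll\infty$ and $y\neq0$, then $y=\infty$. They also found two abstract $\Cu$-semigroups with the CFP and without this cancellation. The first two questions at the end of their paper ask whether these semigroups come from C*-algebras, and whether cancellation at infinity is automatic for simple, stably finite C*-algebras. We answer both negatively.

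The second question is tied to an older one. Kirchberg and R\o rdam asked in \cite[Question 3.4]{KR} whether the multiplier algebra of $\overline{aAa}$ is properly infinite whenever the positive element $a$ is. Bosa \cite{Bosa} showed that, for unital, separable, simple, stably finite C*-algebras, cancellation at infinity holds exactly when every properly infinite element of the stabilization is stable, and asked whether this is always so. It is so in stable rank one, by the weak cancellation theorem of \cite{RW}. In Theorem \ref{thm:AH} we construct a simple, unital AH-algebra with a unique trace and a Cuntz class $y$ such that
\[
y+\cl{1}=\infty\qquad\text{and}\qquad \cl{1}\nleq y .
\]
The same algebra answers the questions of Bosa and of Kirchberg and R\o rdam negatively (Corollary \ref{cor:KR}).

Nevertheless, cancellation cannot fail in an arbitrary way. Theorem \ref{thm:split} says that if $x+z\ll y+z$ in the Cuntz semigroup of any C*-algebra, then $z$ contains arbitrarily many orthogonal pieces, each of which makes up for the difference between $x$ and $y$. This rules out both semigroups of \cite{BP}. It also gives the dichotomy for simple C*-algebras with a totally ordered Cuntz semigroup.

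Our last result concerns the role of the CFP. In R\o rdam's algebra, the finite projection dominates an infinite sum of uniformly full elements, which is how the failure of the CFP is detected in \cite{BP}. The proof of Zhang's theorem in \cite{OPR1} rests on producing such a sum under any projection with a properly infinite multiple. Theorem \ref{thm:B} shows that this is impossible in general: there is a simple, unital, finite C*-algebra $B$, with $M_2(B)$ properly infinite, whose unit dominates no such sum. Thus the dichotomy can fail without any failure of the CFP inside the finite corner. We do not know whether $B$ has the CFP, which is a condition on all of $B\otimes\K$. Whether the CFP implies the dichotomy is not settled here.

Both constructions combine Chern class obstructions, as used by Villadsen \cite{V} and R\o rdam \cite{R97,R03}, with a fixed point argument. The latter goes back to the continuous field of Hilbert spaces without nowhere vanishing sections due to Dixmier and Douady \cite{DD}.

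The paper is organized as follows. Section \ref{sec:prelim} collects notation and a topological lemma. The splitting property is proved in Section \ref{sec:split}. The AH-algebra is constructed in Section \ref{sec:AH} and the algebra $B$ in Section \ref{sec:B}. The last three sections are independent of each other.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{The Cuntz semigroup}
For $a\in(A\otimes\K)_+$, we write $\cl a$ for its class in $\Cu(A)$ and $\Her(a)$ for the hereditary subalgebra it generates. Cuntz subequivalence is denoted by $\precsim$, and compact containment by $\ll$; see \cite{CEI,APT}. Classes of projections are compact. We use the following standard facts (see \cite[Section 2]{KR}).

\begin{enumerate}[(F1)]
\item If $\|a-b\|\le\varepsilon$, then $(a-\varepsilon)_+\precsim b$. Moreover, $a+b\precsim a\oplus b$ and $\cl{w^*w}=\cl{ww^*}$.
\item If $a\precsim b$ and $h\geq0$ is a continuous function vanishing near $0$, there is $w$ with $w^*w=h(a)$ and $ww^*\in\Her(b)$.
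\item If $p$ is a projection and $p\precsim b$, then $p=r^*br$ for some $r$. If $p$ and $b$ come from a stage of an inductive system and $p\precsim b$ in the limit, then this already holds at some later stage.
\end{enumerate}

\subsection{Infiniteness and comparison}
A nonzero positive element $a$ is \textbf{properly infinite} if $a\oplus a\precsim a$, and \textbf{stable} if $\Her(a)$ is stable. If $A$ is simple or unital, then $\Cu(A)$ has a largest element $\infty$. In the simple case, $\infty=\sup_n nx$ for every $x\neq0$. In that case $\Cu(A)$ is stably finite if and only if $\infty$ is not compact \cite[Proposition 5.2.10]{APT}, and it is purely infinite if it equals $\{0,\infty\}$.

For $A$ simple and unital, the \textbf{CFP} amounts to the following (\cite{OPR2,BP}): if there is $m$ with $\cl1\le my_i$ for all $i$, then $\sum_{i=1}^\infty y_i=\infty$. For separable $A$ it is equivalent to asking that a hereditary subalgebra $D$ of $A\otimes\K$ be stable whenever some $M_m(D)$ is stable (\cite{KN,OPR2}).

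\subsection{A fixed point lemma}
Cohomology is singular cohomology with coefficients in $\mathbb F_2$, and Chern classes are reduced modulo $2$. We identify projections with vector bundles and suppress pullbacks along coordinate projections. The next lemma is a special case of Dold's fixed point transfer \cite{Dold}.

\begin{lemma}\label{lem:fix}
Let $X$ be a compact manifold, let $C\subseteq\R^d$ be nonempty, compact and convex, and let $g\colon X\times C\to C$ be continuous. If $U\subseteq X\times C$ is an open set containing
\[
Z=\{(x,\xi)\mid g(x,\xi)=\xi\},
\]
then the pullback $H^*(X)\to H^*(U)$ is injective.
\end{lemma}

\begin{proof}
Choose a retraction $\varrho\colon\R^d\to C$, and put $f(x,v)=v-g(x,\varrho(v))$ and $U'=(\mathrm{id}\times\varrho)^{-1}(U)$. Then $f^{-1}(0)=Z\subseteq U'$. Let $\iota$ generate $H^d(\R^d,\R^d\setminus\{0\})$.

If $\omega\in H^*(X)$ vanishes on $U$, then it vanishes on $U'$. Since $U'$ and the complement $Z^c$ form an open cover of $X\times\R^d$, we get $\omega\smile f^*\iota=0$ in $H^*(X\times\R^d,Z^c)$. Let $D\supseteq C$ be a closed ball centred at $0$. On the pair $X\times(\R^d,\R^d\setminus D)$, the map $f$ is linearly homotopic to the projection onto $\R^d$. Hence $\omega\times\iota=0$, and so $\omega=0$.
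\end{proof}

We refer to the points of $Z$ as the fixed points of $g$.

\section{A Splitting Property of Cuntz Semigroups}\label{sec:split}

In stable rank one, $x+z\ll y+z$ implies $x\le y$ (\cite{RW}). The following theorem describes what remains true in general. It is an analogue of a lemma of Wehrung \cite{W} on refinement monoids. In place of refinement, we use the transfer function of an isometry, familiar from the theory of contractions \cite{SNF}.

\begin{theorem}\label{thm:split}
Let $A$ be a C*-algebra, and let $x,y,z\in\Cu(A)$ satisfy $x+z\ll y+z$. For every $x'\ll x$ and every $N\in\mathbb N$, there are $z_1,\dots,z_N\in\Cu(A)$ such that
\[
z_1+\dots+z_N\le z\qquad\text{and}\qquad x'\le y+z_j\quad\text{for all }j.
\]
\end{theorem}

\begin{proof}
We may assume that $A$ is stable. Represent $x,y,z$ by positive contractions $a,b,c$. Choose $\varepsilon>0$ with $x'\le\cl{(a-2\varepsilon)_+}$ and $x+z\le y+\cl{(c-\varepsilon)_+}$, and put $a_0=(a-\varepsilon)_+$ and $c_0=(c-\varepsilon)_+$. Let $h\colon[0,\infty)\to[0,1]$ be continuous, zero near $0$, and equal to $1$ on $[\varepsilon,\infty)$. By (F2), there is a contraction
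\[
V=\begin{pmatrix}\alpha&\beta\\ \gamma&T\end{pmatrix}\in M_2(A),\qquad V^*V=h(a)\oplus h(c),
\]
with $\alpha,\beta\in\overline{bA}$ and $\gamma,T\in\overline{c_0A}$.

Put $\xi=a_0^{1/2}$. For $0<r<1$ and $\lambda\in\C$ with $|\lambda|=1$, define
\[
\eta_\lambda=(\lambda/r-T)^{-1}\gamma\xi,\qquad t_\lambda=\alpha\xi+\beta\eta_\lambda,\qquad s_\lambda=(r^{-2}-1)^{1/2}\eta_\lambda .
\]
The Neumann series shows that $\eta_\lambda\in\overline{c_0A}$, so $V^*V$ fixes the column $(\xi,\eta_\lambda)$. Moreover, $V$ maps this column to $(t_\lambda,\lambda\eta_\lambda/r)$. Therefore
\begin{equation}\label{eq:energy}
a_0=t_\lambda^*t_\lambda+s_\lambda^*s_\lambda .
\end{equation}
In particular, $\|s_\lambda\|\le1$. From $T\eta_\lambda=\lambda\eta_\lambda/r-\gamma\xi$ we get
\[
\|(T-\lambda)s_\lambda\|\le\delta:=(r^{-1}-1)+(r^{-2}-1)^{1/2}.
\]
As $T$ is a contraction, $(T-\lambda)(T-\lambda)^*\le2\,\mathrm{Re}(1-\bar\lambda T)$, and hence $\|s_\lambda^*(T-\lambda)\|\le\sqrt{2\delta}$. For $\lambda,\mu$ of modulus one, it follows that
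\[
|\lambda-\mu|\,\|s_\mu^*s_\lambda\|=\|s_\mu^*(\lambda-T)s_\lambda+s_\mu^*(T-\mu)s_\lambda\|\le\delta+\sqrt{2\delta}.
\]

Fix $N$ distinct values of $\lambda$, and denote the corresponding elements by $s_j,t_j$. For $r$ close to $1$, the matrix $(s_i^*s_j)_{i,j}$ is within $\varepsilon$ of its diagonal. Set $z_j=\cl{(s_j^*s_j-\varepsilon)_+}$. By (F1),
\[
\sum_j z_j\le\cl{(s_i^*s_j)_{i,j}}=\Big\langle\sum_j s_js_j^*\Big\rangle\le z .
\]
Finally, \eqref{eq:energy} and (F1) give $x'\le\cl{(a_0-\varepsilon)_+}\le\cl{t_j^*t_j}+z_j\le y+z_j$.
\end{proof}

The two semigroups considered in \cite{BP} are
\[
S_1=[0,1]\cup\{\infty\},\qquad S_2=\{(0,0)\}\cup\big((S_1\setminus\{0\})\times(0,\infty]\big).
\]
In $S_1$, any sum exceeding $1$ is declared to be $\infty$. In $S_2$, order and addition are componentwise.

\begin{corollary}\label{cor:notreal}
Neither $S_1$ nor $S_2$ is the Cuntz semigroup of a C*-algebra.
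\end{corollary}

\begin{proof}
In $S_1$, take $x'=x=\infty$, $y=1/2$ and $z=3/4$. In $S_2$, take $x'=(\infty,1/2)$, $x=(\infty,1)$, $y=(1/2,\infty)$ and $z=(3/4,1)$. In both cases $x'\ll x$ and $x+z\ll y+z$. If $x'\le y+z_j$, then the (first) coordinate of $z_j$ exceeds $1/2$. So $z_1+z_2\le z$ is impossible.
\end{proof}

The argument for $S_1$ is an instance of a dichotomy result.

\begin{corollary}
Let $A$ be a simple C*-algebra. If $\Cu(A)$ is totally ordered, then it is stably finite or purely infinite.
\end{corollary}

\begin{proof}
Suppose that $\infty$ is compact and that there is $z\neq0,\infty$. Choose $m$ with $mz=\infty$. Since $A$ is not elementary, Glimm's lemma \cite[Proposition 3.10]{RR} gives $w\neq0$ with $mw\le z$. Choose $N$ with $Nw=\infty$.

Whenever $y+z=\infty$, Theorem \ref{thm:split} gives $z_1+\dots+z_N\le z$ with $y+z_j=\infty$ for all $j$. The $z_j$ cannot all dominate $w$, so one of them lies below $w$. Thus $y+w=\infty$. Applying this $m$ times, starting from $mz=\infty$, we obtain $\infty=mw\le z$, a contradiction.
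\end{proof}

\section{Cancellation of Small Elements at Infinity}\label{sec:AH}

We first note that a unital counterexample must have infinite stable rank.

\begin{proposition}
Let $A$ be a unital C*-algebra of finite stable rank. Then $\Cu(A)$ has cancellation of small elements at infinity.
\end{proposition}

\begin{proof}
Every $x\ll\infty$ lies below a multiple of $\cl1$. By induction, it suffices to show that $\cl1+\cl b=\infty$ implies $\cl b=\infty$. For each $N$, we can write $1_N=v_0^*v_0+v_1^*v_1$ with $v_0\in M_{1,N}(A)$ and $v_1v_1^*\in\Her(b)$. If $N>\mathrm{sr}(A)$, there is a right invertible row $u$ with $\|u-v_0\|<1$, and $u$ is the first row of an invertible matrix \cite[Sections 4 and 10]{Rie}. So the projection $e$ onto $\ker u$ is equivalent to $1_{N-1}$. Since $\|v_0e\|<1$, we have $e\precsim v_1^*v_1\precsim b$.
\end{proof}

\begin{theorem}\label{thm:AH}
There are a simple, separable, unital AH-algebra $A$ with a unique tracial state and an element $y\in\Cu(A)$ such that:
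\begin{enumerate}[\rm(i)]
\item $\cl1\nleq y$, and in particular $y\ne\infty$;
\item $y+\cl e=\infty$ for projections $e\in A$ of arbitrarily small trace;
\item $2y=\infty$.
\end{enumerate}
Hence $\Cu(A)$ does not have cancellation of small elements at infinity.
\end{theorem}

We define spaces $X_t=Y_t\times C_t$, where $Y_t$ is a product of complex projective spaces and $C_t$ is a product of closed balls. We also define projections $P_t,Q_t$ over $Y_t$, and positive matrix-valued functions $b_t$ on $X_t$. Write $\theta_t$ for the trivial rank one projection over $X_t$. To begin, let $X_1$ be a point, $P_1=\theta_1$ and $Q_1=b_1=0$.

Suppose that stage $t$ has been defined. Choose a finite set $G_t\subseteq X_t$ whose image in $X_s$ is $1/t$-dense for every $s\le t$. Choose an integer $R_t\geq1$ with $R_t\geq\sum_{x\in G_t}\operatorname{rank}b_t(x)$. Put
\[
Y_{t+1}=Y_t\times\C P^{R_t}\times\C P^1,
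\]
and let $L_t$ and $q_t$ be the tautological line bundles over the two new factors. Define
\[
P_{t+1}=P_t\oplus\bigoplus_{x\in G_t}P_t(x)\otimes L_t,\qquad Q_{t+1}=Q_t\oplus L_t^{\oplus R_t}\oplus q_t .
\]
Say that $P_{t+1}^{\oplus t}$ acts on $\C^{\nu_t}$. Let $C_{t+1}$ be the product of $C_t$ with the closed unit ball of $\C^{\nu_t}$, and denote the new coordinate by $\xi_t$. On $X_{t+1}$, consider the positive function
\[
k_t=P_{t+1}^{\oplus t}\,(1-\xi_t\xi_t^*)\,P_{t+1}^{\oplus t}.
\]
Its range is a finite-dimensional version of the field of \cite{DD}. Since $\xi_t\xi_t^*\precsim\theta_{t+1}$, we have
\begin{equation}\label{eq:k}
P_{t+1}^{\oplus t}\precsim k_t\oplus\theta_{t+1}.
\end{equation}
Finally, define $\varphi_t\colon C(X_t)\otimes\K\to C(X_{t+1})\otimes\K$ and $b_{t+1}$ by
\[
\varphi_t(f)=f\oplus\bigoplus_{x\in G_t}f(x)\otimes L_t,\qquad b_{t+1}=\varphi_t(b_t)\oplus k_t\oplus q_t .
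\]
The maps $\varphi_t$ are of the kind introduced in \cite{V}. They are injective, and $\varphi_t(P_t)=P_{t+1}$.

\begin{lemma}\label{lem:nosection}
For every $t$, we have $\theta_t\not\precsim b_t$ in $C(X_t)\otimes\K$.
\end{lemma}

\begin{proof}
By induction, $b_t\precsim k_1\oplus\dots\oplus k_{t-1}\oplus Q_t$. By the K\"unneth formula, the top Chern class of $Q_t$ is nonzero in $H^*(Y_t)$.

Suppose that $\theta_t\precsim b_t$. By (F3), there is a continuous field of unit vectors $(\sigma_1,\dots,\sigma_{t-1},\sigma')$ on $X_t$, with $\sigma_s$ in the range of $k_s$ and $\sigma'$ in the range of $Q_t$ at every point. Define $g\colon Y_t\times C_t\to C_t$ by
\[
g=\Big(\frac{\sigma_s}{\max\{\|\sigma_s\|,1/t\}}\Big)_{s<t}.
\]
Consider a fixed point of $g$. If $\|\sigma_s\|\geq1/t$ there, then $\xi_s$ is a unit vector in the range of $k_s$, and hence in the range of $P_{s+1}^{\oplus s}$. The definition of $k_s$ then gives $k_s\xi_s=0$. This is impossible, because a positive matrix is injective on its range. So $\|\sigma_s\|<1/t$ for all $s$, and therefore $\sigma'\neq0$.

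Thus the open set $U=\{\sigma'\neq0\}$ contains all fixed points. The top Chern class of $Q_t$ vanishes on $U$, contradicting Lemma \ref{lem:fix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AH}]
Let $A$ be the inductive limit of the algebras $A_t=P_t(C(X_t)\otimes\K)P_t$. As $P_t$ is full, the limit of the algebras $C(X_t)\otimes\K$ is $A\otimes\K$. We use the same symbols for elements and their images in the limit.

If $f\in A_s$ is nonzero, then its image in $A_t$ is nonzero at a point of $G_t$ for large $t$. Its image in $A_{t+1}$ then vanishes nowhere, and is full. Hence $A$ is simple. The map $\varphi_t$ divides the oscillation of the normalized fibrewise trace of an element by $1+|G_t|\geq2$. Hence $A$ has a unique tracial state. Its value at $\theta_t$ is $1/\operatorname{rank}P_t\le2^{1-t}$.

Put
\[
b=\bigoplus_{t=1}^\infty2^{-t}(k_t\oplus q_t),\qquad y=\cl b=\sup_t\cl{b_t}.
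\]
We claim that, for every projection $p\in C(X_s)\otimes\K$,
\begin{equation}\label{eq:test}
\theta_s\precsim p\ \text{ in }C(X_s)\otimes\K\quad\Longrightarrow\quad\cl p\nleq y .
\end{equation}
Indeed, suppose that $\cl p\le y$. By compactness and (F3), and since $\varphi_t(b_t)\precsim b_{t+1}$, the image of $p$ at some stage $t$ is subequivalent to $b_t$ at that stage. This image has the pullback of $p$ as a direct summand. So $\theta_t\precsim b_t$, contradicting Lemma \ref{lem:nosection}. Taking $p=P_1$ in \eqref{eq:test} proves (i).

In $A$ we have $\theta_{t+1}\le\theta_t\le1$. For $s\geq t$, inequality \eqref{eq:k} therefore gives $s\cl1\le\cl{k_s}+\cl{\theta_t}$. Hence
\[
\sum_{s=1}^\infty\cl{k_s}+\cl{\theta_t}=\infty\qquad\text{for every }t,
\]
which proves (ii). A complex vector bundle of rank two over $\C P^1$ has a nowhere vanishing section, so $\theta_{t+1}\precsim q_t\oplus q_t$. Together with the last display, this proves (iii).
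\end{proof}

\begin{corollary}\label{cor:KR}
With $A$ as above, there is a properly infinite element $a\in(A\otimes\K)_+$ such that the multiplier algebra of $\Her(a)$ is not properly infinite. In particular, $a$ is not stable.
\end{corollary}

\begin{proof}
Let $P$ denote the unit of $A$, and put $a=P\oplus b$ and $D=\Her(a)$. Then $\cl a=\infty$, so $a$ is properly infinite. The projections $P$ and $q_t$ lie in $D$, and $aq_t=2^{-t}q_t$. Hence $\|dq_t\|\to0$ for every $d\in D$.

Suppose that $s_1,s_2\in\mathcal M(D)$ are isometries with orthogonal ranges. Since $Ps_i\in D$, the projection $e=s_1q_ts_1^*+s_2q_ts_2^*$ satisfies $\|Pe\|<1$ for large $t$. Then $e$ is Cuntz equivalent to $(1-P)e(1-P)$, which lies in $\Her(b)$. So $2\cl{q_t}\le y$. As $\theta_{t+1}\precsim q_t\oplus q_t$ over $X_{t+1}$, this contradicts \eqref{eq:test}.
\end{proof}

\section{Finite and Infinite Projections}\label{sec:B}

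In this section we prove the following theorem.

\begin{theorem}\label{thm:B}
There is a simple, separable, unital C*-algebra $B$ such that:
\begin{enumerate}[\rm(i)]
\item $B$ is finite, and $M_2(B)$ is properly infinite;
\item for every $m$ there is $N$ such that no $y_1,\dots,y_N\in\Cu(B)$ satisfy $y_1+\dots+y_N\le\cl1$ and $\cl1\le my_i$ for all $i$;
\item if $D$ is a hereditary subalgebra of $B$ and $M_m(D)$ is stable for some $m$, then $D=0$.
\end{enumerate}
\end{theorem}

In the terminology of \cite{RR}, the class $\cl1$ is not $(\omega,m)$-decomposable for any $m$, although $2\cl1=\infty$. By \cite{Bosa}, this cannot happen when all properly infinite elements of the stabilization are stable.

We define $B$ by generators and relations. The relations have no finite-dimensional solutions. However, Lemma \ref{lem:fix} will let us satisfy them approximately on any finite list of sections of a vector bundle, and this is enough to bring in Chern classes.

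\subsection{The algebra}
We use matrices of generators $v_j$ of size $M_j\times n_j$, where $M_0=2$, $n_0=4$, and $n_j=1$ for $j\geq1$. Let $\mathcal F_s$ be the universal unital C*-algebra generated by the entries of $v_0,\dots,v_s$, subject to $\|v_j\|\le1$. By a \emph{letter of index $j$} we mean an entry of $v_j$ or the adjoint of one.

Put $a_0=1$. For $j\geq1$ we will choose a polynomial $a_j$ in letters of index less than $j$. Set
\[
T_j=(a_j\otimes1_{M_j})v_j,\qquad K_j=(1-T_j^*T_j)_+,
\]
and let $B_s$ be the quotient of $\mathcal F_s$ by the ideal generated by the entries of $K_0,\dots,K_s$. Thus $T_j^*T_j\geq1$ in $B_s$ for $j\le s$. Clearly $B_0\neq0$. Put $W_0=\C$, $\Omega_0=1\in W_0$ and $d_0=1$.

Suppose that $B_{l-1}\neq0$ has been defined. Choose a polynomial $a_l$ of norm greater than $1$ in $B_{l-1}$. Choose a unital representation $\pi_l$ of $B_{l-1}$ on a separable Hilbert space and a unit vector $\Omega_l$ with $\|\pi_l(a_l)\Omega_l\|\geq1$. Let $\Delta_l$ be an integer larger than the degrees of $a_0,\dots,a_l$. For $-1\le j\le l$, put
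\[
W_{l,j}=\operatorname{span}\{\pi_l(w)\Omega_l\mid w\text{ is a word of length at most }(l-j)\Delta_l\},
\]
where the words are in letters of index less than $l$. These spaces are finite-dimensional and decrease with $j$. Put $W_l=W_{l,-1}$ and $d_l=\dim W_l$. Now choose a power $M_l$ of $2$ with
\begin{equation}\label{eq:M}
M_l>(l+1)d_l .
\end{equation}
Note that \eqref{eq:M} also holds for $l=0$. The algebra $B_l$ is nonzero: extend $\pi_l\otimes1_{\ell^2}$ by sending one entry of $v_l$ to an isometry with range in $\Omega_l\otimes\ell^2$, and the other entries to $0$.

Let $B=\varinjlim B_l$. By the usual bookkeeping, we consider each polynomial with coefficients in $\mathbb Q+i\mathbb Q$ at some step $l$. We take it as $a_l$ if its norm in $B_{l-1}$ exceeds $1$, and take $a_l=2$ otherwise.

Then $B$ is simple. Indeed, if $I$ is a nonzero closed ideal, some such polynomial has norm greater than $1$ in $B$ and less than $1$ in $B/I$. It was chosen as some $a_l$. Over $B/I$ we then have $T_l^*T_l\geq1$ and $\|T_l\|<1$, so $I=B$. Moreover, $v_0^*v_0=1_4$ over $B$, so $M_2(B)$ is properly infinite.

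\subsection{Vector bundle models}

\begin{lemma}\label{lem:bundle}
Let $M\geq2$ be a power of $2$, and let $r\geq1$. There are a compact manifold $X(M,r)$ and a Hermitian vector bundle $F$ of rank $r$ over it such that $F^{\oplus M}$ is trivial and the monomials $c_1(F)^{e_1}\cdots c_r(F)^{e_r}$, with $0\le e_i<M$, are linearly independent.
\end{lemma}

\begin{proof}
Embed $U(r)$ diagonally in $U(Mr)$. Let $X(M,r)=U(Mr)/U(r)$, and let $F$ be associated with the standard representation of $U(r)$. The $M$-fold sum of that representation extends to $U(Mr)$, so $F^{\oplus M}$ is trivial.

In the Serre spectral sequence of $U(Mr)\to X(M,r)\to BU(r)$, the exterior generators of $H^*(U(Mr))$ transgress to the homogeneous components of
\[
(1+c_1+\dots+c_r)^M=1+c_1^M+\dots+c_r^M
\]
(see \cite{Borel}). The nonzero transgressions $c_1^M,\dots,c_r^M$ form a regular sequence. Hence $E_\infty$ is the tensor product of $\mathbb F_2[c_1,\dots,c_r]/(c_1^M,\dots,c_r^M)$ with the exterior algebra on the remaining generators. Its bottom row embeds in $H^*(X(M,r))$.
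\end{proof}

Given $s$ and $r$, let $F_l$ be this bundle over $X(M_l,r)$, and put
\begin{equation}\label{eq:H}
X=\prod_{l=0}^sX(M_l,r),\qquad H=\bigoplus_{l=0}^sW_l\otimes F_l .
\end{equation}

\begin{proposition}\label{prop:model}
Let $\kappa>0$, and let $\mathcal G\subseteq\mathcal F_s$ be a finite set of elements of norm less than $\kappa$ in $B_s$. For all sufficiently large $r$, there are
\begin{itemize}
\item a finite-dimensional compact convex set $C$ and a continuous map $g\colon X\times C\to C$,
\item a unital $*$-homomorphism $\rho$ from $\mathcal F_s$ to the algebra of endomorphisms of $H$ over $X\times C$, and
\item sections $\sigma_1,\sigma_2$ of $H$ with $\|\sigma_1\|^2+\|\sigma_2\|^2=1$ everywhere,
\end{itemize}
such that $\|\rho(f)\sigma_e\|<2\kappa$ at every fixed point of $g$, for $f\in\mathcal G$ and $e=1,2$.
\end{proposition}

\begin{proof}
Each $f\in\mathcal G$ is within $\kappa$ of a finite sum of terms $uK_ju'$, where $j\le s$, $u$ is a row over $\mathcal F_s$ and $u'$ is a column. Fix such sums. Let $r$ be at least twice the total number of terms, and choose $\delta>0$ with $\delta\sum\|u\|<\kappa$, the sum being over all terms.

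Since $F_j^{\oplus M_j}$ is trivial, there are isometric bundle maps
\[
w_j\colon\C^r\to(\Omega_j\otimes F_j)^{\oplus M_j}\subseteq H^{\oplus M_j}.
\]
Let $(\sigma_1,\sigma_2)$ be the first column of $w_0$. Embed $H$ isometrically in a trivial bundle $\C^\nu$, and let $C$ be the set of tuples $(\xi_0,\dots,\xi_s)$ of contractions $\xi_j\colon\C^r\to(\C^\nu)^{\oplus n_j}$.

Let $p_j$ be the projection of $H$ onto $\bigoplus_{l>j}W_{l,j}\otimes F_l$. We use the same symbol for its amplifications. Let $v_j^0\colon H^{\oplus n_j}\to H^{\oplus M_j}$ act as $\bigoplus_{l>j}\pi_l(v_j)\otimes1$ on the range of $p_j$, and as zero on its complement. Set
\[
\rho(v_j)=v_j^0+w_j\xi_j^*(1-p_j).
\]
The two terms are contractions with orthogonal supports and orthogonal ranges. So $\rho(v_j)$ is a contraction, and $\rho$ is well defined.

We claim that, at every point of $X\times C$ and for every $\eta\in H^{\oplus n_j}$,
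\begin{equation}\label{eq:lower}
\|\rho(T_j)\eta\|^2\geq\|p_j\eta\|^2+\|\xi_j^*(1-p_j)\eta\|^2 .
\end{equation}
Let $x$ be a letter of index $i<l$. If both $\zeta$ and $\pi_l(x)\zeta$ lie in $W_{l,i}$, then $\rho(x)$ agrees with $\pi_l(x)\otimes1$ on $\zeta\otimes F_l$, because $1-p_i$ and $w_i^*$ vanish there. Now, for $j\le l$, a word of length at most $\Delta_l$ maps $W_{l,j}$ into $W_{l,j-1}$, which is contained in $W_{l,i}$ for all $i<j$. This has two consequences. First, for $l>j$, the map $\rho(T_j)$ agrees with $\pi_l(T_j)\otimes1$ on $(W_{l,j}\otimes F_l)^{\oplus n_j}$. Second, $\rho(a_j)$ agrees with $\pi_j(a_j)\otimes1$ on $\Omega_j\otimes F_j$ (for $j=0$ it is the identity). Neither of these restrictions decreases norms, and they take values in different summands of $H$. This proves \eqref{eq:lower}.

For each $j$, there are at most $r$ sections $\tau=\rho(u')\sigma_e$ arising from the terms $uK_ju'$. Let $\Gamma_j\colon\C^r\to H^{\oplus n_j}$ have the sections $(1-p_j)\rho(K_j)^{1/2}\tau$ as its columns, padded with zeros. Define
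\[
g=\big(\Gamma_j(\Gamma_j^*\Gamma_j+\delta^2)^{-1/2}\big)_{j\le s}.
\]
Since $t^2/(t+\delta^2)\geq t-\delta^2$ for $t\geq0$, at a fixed point we have $\Gamma_j^*\xi_j\xi_j^*\Gamma_j\geq\Gamma_j^*\Gamma_j-\delta^2$. For $\eta=\rho(K_j)^{1/2}\tau$, inequality \eqref{eq:lower} then gives $\|\rho(T_j)\eta\|^2\geq\|\eta\|^2-\delta^2$. As $K_j^{1/2}(1-T_j^*T_j)K_j^{1/2}=K_j^2$, we conclude that
\[
\|\rho(K_j)\tau\|^2=\|\eta\|^2-\|\rho(T_j)\eta\|^2\le\delta^2 .
\]
The result follows from the choice of $\delta$.
\end{proof}

For a bundle $E$ of rank $n$, put $\chi_E(z)=\sum_{j=0}^nc_{n-j}(E)z^j$. This polynomial is multiplicative in $E$. It is divisible by $z^J$ if $E$ has a trivial subbundle of rank $J$. The point of the next lemma is that $J$ depends on neither $s$ nor $r$.

\begin{lemma}\label{lem:chern}
Let $k\geq1$ and $J=k^2(d_0+\dots+d_{k-1})$. If $s,r\geq k$ and $H$ is as in \eqref{eq:H}, then some monomial in $z_1,\dots,z_k$ of degree less than $J$ has a nonzero coefficient in $\chi_H(z_1)\cdots\chi_H(z_k)$.
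\end{lemma}

\begin{proof}
Put $x_{l,j}=c_{r-j}(F_l)$ for $0\le j<r$. By Lemma \ref{lem:bundle} and the K\"unneth formula, these classes generate a polynomial algebra truncated exactly by the relations $x_{l,j}^{M_l}=0$. The product in question is $\prod_l\Pi_l$, where $\Pi_l=\prod_{\mu=1}^k\chi_{F_l}(z_\mu)^{d_l}$.

For $l\geq k$, the monomial $x_{l,0}^{kd_l}$ is nonzero by \eqref{eq:M}, and its coefficient in $\Pi_l$ is $1$.

For $l<k$, the monomial $(x_{l,0}\cdots x_{l,k-1})^{d_l}$ is nonzero by \eqref{eq:M}. Its coefficient in $\Pi_l$ is a homogeneous polynomial $\psi_l\in\mathbb F_2[z_1,\dots,z_k]$ of degree $d_lk(k-1)/2$. The term $\prod_\mu z_\mu^{(\mu-1)d_l}$ arises exactly once in $\psi_l$: all factors in the variable $z_k$ must contribute $x_{l,k-1}$, then all factors in $z_{k-1}$ must contribute $x_{l,k-2}$, and so on. So $\psi_l\neq0$.

The product of these monomials in the $x_{l,j}$ therefore has coefficient $\psi_0\cdots\psi_{k-1}$, which is nonzero and of degree less than $J$.
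\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We start with (ii). Put $k=2m$, let $J$ be as in Lemma \ref{lem:chern}, and put $N=kJ$. Fix an $N\times J$ Vandermonde matrix $\Lambda$ with distinct nodes. Any $J$ of its rows are linearly independent. So there is $c>0$ such that
\[
\sum_{i\in I}|(\Lambda\lambda)_i|^2\geq c\|\Lambda\lambda\|^2\qquad\text{whenever }\lambda\in\C^J\text{ and }|I|\geq J .
\]
Choose $0<\kappa<\min\{1/8,\,c/(4kN)\}$.

Suppose that $y_1,\dots,y_N$ are as in (ii). By compactness of $\cl1$ and (F2), there are pairwise orthogonal $e_1,\dots,e_N\in B_+$ with $\cl1\le m\cl{e_i}$. By (F3), there are $b_{ih}\in\overline{e_iB}$, for $1\le h\le m$, such that the elements
\begin{equation}\label{eq:defect}
1-\sum_{h=1}^mb_{ih}^*b_{ih}\qquad\text{and}\qquad b_{i'h}^*b_{ih}\quad(i\neq i')
\end{equation}
vanish. For some $s\geq k$, we can therefore choose elements $b_{ih}\in\mathcal F_s$ for which the elements \eqref{eq:defect} have norm less than $\kappa$ in $B_s$. Apply Proposition \ref{prop:model} to these, with $r\geq k$. Let $U\subseteq X\times C$ be the open set where its inequalities hold. Then $U$ contains all fixed points of $g$.

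Number the $k$ pairs $(h,e)$ by $\mu=1,\dots,k$, and put $\beta_{i\mu}=\rho(b_{ih})\sigma_e$. On $U$ we have
\[
\sum_\mu\|\beta_{i\mu}\|^2>1-4\kappa>\tfrac12,\qquad|\beta_{i'\mu}^*\beta_{i\mu}|<2\kappa\quad(i\neq i').
\]
Fix a point of $U$. For each $i$ there is $\mu$ with $\|\beta_{i\mu}\|^2>1/(2k)$. As $N=kJ$, one value of $\mu$ serves for at least $J$ indices $i$. For this $\mu$ and every $\lambda\neq0$,
\[
\Big\|\sum_i(\Lambda\lambda)_i\beta_{i\mu}\Big\|^2\geq\Big(\frac{c}{2k}-2\kappa N\Big)\|\Lambda\lambda\|^2>0 .
\]
Let $U_\mu\subseteq U$ be the open set where $\lambda\mapsto\sum_i(\Lambda\lambda)_i\beta_{i\mu}$ is injective. We have shown that $U_1,\dots,U_k$ cover $U$.

Over $U_\mu$, the bundle $H$ has a trivial subbundle of rank $J$. So the coefficients of $1,z,\dots,z^{J-1}$ in $\chi_H(z)$ vanish on each $U_\mu$. Any product of $k$ of these coefficients therefore vanishes on $U$, and hence on $X$ by Lemma \ref{lem:fix}. This contradicts Lemma \ref{lem:chern}, and proves (ii).

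We already know that $B$ is simple and that $M_2(B)$ is properly infinite. An infinite projection in a simple C*-algebra is properly infinite, so (ii) with $m=1$ shows that $B$ is finite. This proves (i).

For (iii), suppose that $D\neq0$ and that $M_m(D)$ is stable. Let $a$ be strictly positive in $D$. By simplicity, there are $\delta>0$ and $n$ with $\cl1\le n\cl{(a-\delta)_+}$. Let $0<\varepsilon\le\delta$. By \cite[Theorem 2.1]{HR}, the algebra $M_m(D)$ contains a positive element that is both equivalent and orthogonal to $(a-\varepsilon/2)_+\otimes1_m$. This element lies in $\Her(h(a)\otimes1_m)$, where $h\geq0$ is any continuous function that is positive exactly on $(0,\varepsilon)$. Hence $\cl1\le nm\cl{h(a)}$. By compactness, the same inequality holds for a function with compact support in $(0,\varepsilon)$. Repeating this with $\varepsilon$ below that support, we obtain infinitely many pairwise orthogonal elements $h_i(a)\in B$ with $\cl1\le nm\cl{h_i(a)}$. This contradicts (ii).
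\end{proof}

We close with the problems that these results leave open.

\begin{question}\leavevmode
\begin{itemize}
\item Is a simple C*-algebra with the CFP either stably finite or purely infinite? By Corollary \ref{cor:notreal}, a counterexample cannot have the Cuntz semigroup proposed in \cite{BP}. By Theorem \ref{thm:B}, the decomposition used in real rank zero is not available in general.
\item Does the CFP imply cancellation of small elements at infinity for simple, stably finite C*-algebras?
\item Can the algebra in Theorem \ref{thm:B} be chosen to be nuclear?
\end{itemize}
\end{question}

\end{document}
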